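\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\we}{{}^\frown}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZFm}{\mathrm{ZF}^-}
\newcommand{\dP}{\mathbb P}
\newcommand{\dR}{\mathbb R}
\newcommand{\fo}{\mathrel{\mathtt{forc}}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Definable minimal collapses of arbitrary cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
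Let $\kappa$ be any uncountable cardinal of $L$, regular or singular, and let $n\ge3$.
We construct a generic extension $L[a]$ by a real in which $\omega_1=(\kappa^+)^L$,
$\kappa$ is a cardinal in every proper inner model, $\{a\}$ is lightface $\Pi^1_n$,
and all $\Sigma^1_n$ subsets of $\omega$ are constructible.
For $n=2$, such a set-generic extension exists if and only if $\kappa$ is less than the
supremum of the ordinals $\Sigma_2$-definable in $L$.
The case $\kappa=\omega_1^L$ is due to Abraham ($n=2$) and to Kanovei and Lyubetsky ($n\ge3$).
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

By Shoenfield's theorem, a nonconstructible real cannot be $\Sigma^1_2$.
Jensen and Solovay \cite{JS} showed that it can be a $\Pi^1_2$ singleton, and
Jensen \cite{Jen} obtained such a singleton of minimal degree over $L$.
Kanovei \cite{Kan} moved Jensen's result to any prescribed projective level,
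keeping the lower levels constructible.

There is a parallel line of results on cardinal collapse.
Prikry found a minimal extension of $L$ in which $\omega_1^L$ is countable;
see \cite{Abr,CKM}.
Abraham \cite{Abr} produced such an extension generated by a $\Pi^1_2$ singleton.
Kanovei and Lyubetsky \cite{KL} proved that, for each $n\ge2$, it can be generated by
a $\Pi^1_n$ singleton while every $\Sigma^1_n$ subset of $\omega$ stays constructible.
Minimal collapses of larger cardinals, with no definability requirement, were studied by
Bukovsk\'y and Copl\'akov\'a-Hartov\'a \cite{BC} and by Levine \cite{Lev}.
The definable versions, as far as we know, have been confined to $\omega_1^L$.
Their proofs use the fact that each ordinal below the collapsed cardinal is countable in $L$.

Here we determine exactly which cardinals can replace $\omega_1^L$, at each level $n$.
For a sentence $\rho$ of set theory, let $\theta_\rho$ be the least uncountable
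$L$-cardinal $\theta$ with $L_\theta\models\rho$, if there is one. Put
\[
\sigma=\sup\nolimits_\rho\theta_\rho .
\]
Equivalently, $\sigma$ is the supremum of the ordinals $\Sigma_2$-definable in $L$
without parameters. The $L$-successor of any $\theta_\rho$ has the same form, so
$\sigma$ is a limit cardinal of $L$. It exceeds $\omega_\omega^L$, and it exceeds the
first inaccessible cardinal of $L$ if there is one.

\begin{theorem}\label{main}
Let $\kappa$ be an uncountable cardinal of $L$ and let $n\ge2$.
If $n=2$, assume that $\kappa<\sigma$.
Then $L$ has a set-generic extension $L[a]$, $a\subseteq\omega$, in which:
\begin{enumerate}
\item[\rm(i)] $\omega_1=(\kappa^+)^L$;
\item[\rm(ii)] {\rm(minimality)} if $\mu<\kappa$ and $b:\mu\to\Ord$, then either
$a\in L[b]$, or $\ran b$ is covered by a constructible set of $L$-cardinality less than $\kappa$;
\item[\rm(iii)] $\{a\}$ is lightface $\Pi^1_n$;
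\item[\rm(iv)] all $\Sigma^1_n$ subsets of $\omega$ are constructible;
\item[\rm(v)] all elements of countable $\Sigma^1_n$ sets of reals are constructible.
\end{enumerate}
Constructible real parameters are allowed in {\rm(iv)} and {\rm(v)}.
If $n\ge3$, all $L$-cardinals above $\kappa$ are preserved.
\end{theorem}

By (ii), $\kappa$ is a cardinal in every proper inner model of $L[a]$, and it is regular
there if it is regular in $L$.
For $\kappa=\omega_1^L$, clauses (i)--(iv) give the main theorem of \cite{KL}.
The assumption made for $n=2$ is necessary, even without minimality.

\begin{theorem}\label{bound}
If $L[a]$ is a set-generic extension of $L$ in which the real $a$ is a lightface
$\Pi^1_2$ singleton, then $\omega_1^{L[a]}<\sigma$.
\end{theorem}

Thus \emph{a set-generic extension satisfying {\rm(i)--(v)} exists if and only if
$n\ge3$ or $\kappa<\sigma$}.
Note that $\kappa$ need not be definable in $L$, even when $n=2$.

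\section{Structure of the proof}

Sections~\ref{rich}--\ref{read} develop the combinatorics of \emph{rich} trees, those
in which every ordinal below $\kappa$ occurs densely often.
Their generic branches map $\omega$ onto $\kappa$.
In a fusion, a string $s$ has to attend only to the finitely many dense sets
indexed by the terms of $s$, so the cofinality of $\kappa$ causes no difficulty.
This modifies the covering device of \cite{Abr,KL}.

In Sections~\ref{con}--\ref{uniq} we build a forcing by rich trees in $\kappa^+$ steps,
sealing predense sets as in Jensen's construction \cite{Jen}.
Each new tree is also so thin that it includes no rich tree known before.
This yields the uniqueness of the generic branch, and replaces the iterations of trees
used in \cite{Abr,KL}.
The construction branches along $2^{<\kappa^+}$, so that the generic branch can encode a
given subset of $\kappa^+$. For earlier minimal codings see \cite{Fr,KL11}.

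The encoding is needed only for $n=2$, in Sections~\ref{sound} and~\ref{two}.
There the singleton has to identify a possibly undefinable $\kappa$ by a $\Pi_1$ property.
It does so by collapsing a definable cardinal $\theta>\kappa^+$ to $\kappa^+$ in a way
visible in countable models. We use forms of Jensen's reshaping \cite{BJW} and of
David's trick \cite{Dav}. Theorem~\ref{bound} is proved in Section~\ref{obst}.

Clauses (iv) and (v) are proved in Sections~\ref{aux} and~\ref{fin} by the method of
Harrington \cite{Har} and Kanovei \cite{Kan}, in the form given to it in \cite{KL}.
The forcing is made sufficiently generic among all rich trees, and is then approximated
by an invariant auxiliary relation. A related result on ordinal-definable sets in
Prikry's model, also using isomorphisms of trees, is in \cite{Chen}.

\medskip
\noindent\textbf{Conventions.}
We argue in $L$ unless stated otherwise. The cardinal $\kappa$ and the number $n$ are
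fixed, and $\lambda=\kappa^+$. An \emph{outer model} is a generic extension of $L$.
$\ZFm$ is ZF without Power Set and with Collection, and a \emph{level} is a model of
$\ZFm$ of the form $L_\nu$.
Condensation is used freely. In particular, if $\delta=\kappa^+$ in a level $L_\beta$,
then $L_\delta$ consists of the sets hereditarily of size $\le\kappa$ in $L_\beta$, and
$L_\delta$ is a union of levels in which every set has size $\le\kappa$.
Recall also that a set of reals which is $\Pi_k$ over $\HC$, $k\ge1$, is $\Pi^1_{k+1}$.
See \cite{Jech} for the background.

\section{Rich trees and schemes}\label{rich}

A \emph{string} is a finite sequence of ordinals, and $|s|$ is its length.
A \emph{tree} is a subset of $\kappa^{<\omega}$ closed under initial segments.
We write $[T]$ for the set of infinite branches of $T$, and $T\res s$ for the set of nodes
of $T$ comparable with $s$.
A branch is \emph{onto} if its range is $\kappa$. Such branches exist only in outer models.

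\begin{definition}
A nonempty tree $T$ is \emph{rich} if for all $s\in T$ and $\alpha<\kappa$ there is
$t\in T$ with $s\subseteq t$ and $\alpha\in\ran t$.

A \emph{fan} over $s$ is a family $\ang{u_\alpha:\alpha<\kappa}$ of pairwise incomparable
strings extending $s$, such that the tree of their initial segments has no infinite branch.

A \emph{scheme} is a map $e:\kappa^{<\omega}\to\kappa^{<\omega}$ such that, for each $s$,
$\ang{e(s\we\alpha):\alpha<\kappa}$ is a fan over $e(s)$ and
$\alpha\in\ran e(s\we\alpha)$ for all $\alpha$.
Let $T_e$ be the tree of initial segments of values of $e$, and let
$\hat e(u)=\bigcup_m e(u\res m)$ for $u\in\kappa^\omega$.
\end{definition}

A rich tree has no endnodes, and its restrictions $T\res s$, $s\in T$, are rich.
A fan remains a fan when its members are lengthened.

\begin{lemma}\label{sch}
If $e$ is a scheme then $T_e$ is rich, and $e(s)\subseteq e(s')$ iff $s\subseteq s'$.
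In $L$ and in every outer model, $\hat e$ is a bijection of $\kappa^\omega$ onto $[T_e]$.
\end{lemma}
\begin{proof}
Only surjectivity needs an argument. Every $y\in[T_e]$ extends $e(\varnothing)$.
If $y$ extends $e(s)$, then each initial segment of $y$ is comparable with some
$e(s\we\alpha)$. Being a fan is a wellfoundedness condition, hence absolute.
So $y$ extends some $e(s\we\alpha)$.
\end{proof}

Let $\omega\le\mu<\kappa$. A \emph{monotone map of length $\mu$} on $T$ assigns to each
$s\in T$ a partial function $f(s)$ from $\mu$ to $\Ord$, so that $s\subseteq t$ implies
$f(s)\subseteq f(t)$. Its \emph{values above $s$} are the ordinals in
$\bigcup_{t\supseteq s}\ran f(t)$. For $y\in[T]$ put $f[y]=\bigcup_m f(y\res m)$.

\begin{lemma}\label{fan}
Suppose that a monotone map $f$ on a rich tree $T$ has at least $\kappa$ values above
every node. Then over each $s\in T$ there is a fan $\ang{u_\alpha}$ in $T$ with the
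functions $f(u_\alpha)$ pairwise incompatible.
If all $f(t)$ are strings, we can also make $\ang{f(u_\alpha)}$ a fan over $f(s)$.
\end{lemma}
\begin{proof}
Let $\nu$ be regular, $\mu<\nu\le\kappa$, and let $t\in T$.
Choose $\nu$ distinct values $f(u)(i)$ with $u\supseteq t$.
For $\nu$ of them, the coordinate $i$ and the length $|u|$ are the same, and so is $|f(u)|$
in the case of strings. Call the corresponding nodes $u$ a \emph{$\nu$-row} over $t$.

If $\kappa$ is regular, take a $\kappa$-row over $s$.
Otherwise write $\kappa=\sup_{\zeta<\cf\kappa}\nu_\zeta$ with regular
$\nu_\zeta>\mu,\cf\kappa$.
Take distinct nodes $t_\zeta$, $\zeta<\cf\kappa$, from a $\nu_0$-row over $s$, and a
$\nu_\zeta$-row over each $t_\zeta$. The union of the latter rows is as required.
\end{proof}

Taking $f(t)=t$, we see that a rich tree contains a fan over each of its nodes.

\begin{definition}
Schemes $e,e'$ are \emph{matched} if, for all $s$ and $\alpha$,
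\[
\ran e(s)\cup\ran e'(s)\subseteq\ran e(s\we\alpha)\cap\ran e'(s\we\alpha).
\]
Their \emph{link} is the bijection $h=\hat e'\circ\hat e^{-1}:[T_e]\to[T_{e'}]$.
For a tree $S$, let $S^h$ be the tree of initial segments of the strings $e'(s)$ with
$e(s)\in S$.
\end{definition}

\begin{lemma}\label{link}
Let $h$ be the link of $e,e'$.
\begin{enumerate}
\item[\rm(a)] In $L$ and in outer models, $\ran h(y)=\ran y$, and $h$ maps
$[S]\cap[T_e]$ onto $[S^h]$.
\item[\rm(b)] $S\mapsto S^h$ is an inclusion-preserving bijection from the rich subtrees
of $T_e$ to those of $T_{e'}$. Its inverse is given by the link $h^{-1}$ of $e',e$.
\item[\rm(c)] For any rich $T,T'$ there are matched schemes with $T_e\subseteq T$ and
$T_{e'}\subseteq T'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{sch}, $e'(s)\in S^h$ iff $e(s)\in S$. This and matching give (a).
Each node of a rich $S\subseteq T_e$ lies on a branch of $S$ containing any prescribed
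ordinal, so (b) follows from (a).
For (c), given $e(s)$ and $e'(s)$, take fans over them in $T$ and $T'$.
Lengthen the $\alpha$th member of each fan so that its range includes
$\{\alpha\}\cup\ran e(s)\cup\ran e'(s)$.
\end{proof}

\section{Sealing}\label{seal}

\begin{definition}
A set $H$ of strings \emph{secures} a rich tree $U$ if there is $\alpha<\kappa$ such that
every $y\in[U]$ with $\alpha\in\ran y$ has an initial segment in $H$.
A set $D$ of trees \emph{seals} $U$ if the set
$\{s\in U:\exists T\in D\ (U\res s\subseteq T)\}$ secures $U$.
A \emph{tree forcing} is a nonempty set of rich trees closed under restrictions,
ordered by inclusion.
\end{definition}

For a fixed $\alpha$, securing says that certain trees are wellfounded.
So it is absolute for levels and for outer models.
In particular, if $D$ seals $U$, then in any outer model every onto branch of $U$ is a
branch of some member of $D$.
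Securing and sealing pass to rich subtrees.
If $H$ secures $U$, then each node of $U$ is comparable with a node in $H\cap U$.

\begin{lemma}\label{fus}
Let $P$ be a tree forcing and $T\in P$. For $\alpha<\kappa$, let $D_\alpha$ be predense in
$P$ and let $R_\alpha$ be a rich tree.
Then some rich $U\subseteq T$ is sealed by every $D_\alpha$ and includes no $R_\alpha$.
\end{lemma}
\begin{proof}
We define a scheme $e$ and trees $T_s\in P$ with $T_s=T_s\res e(s)$, starting with
$e(\varnothing)=\varnothing$ and $T_\varnothing=T$.
Suppose that $t=e(s)$ and $T_s$ are defined.
Choose $m$ so large that, whenever $\alpha\in\ran t$ and $t\in R_\alpha$, the node $t$ has
two extensions of length $m$ in $R_\alpha$.
As $\ran t$ is finite, there is $T'_s\subseteq T_s$ in $P$ which is included in a member of
$D_\alpha$ for each $\alpha\in\ran t$, and which has only one node of length $m$.
Take a fan over $t$ in $T'_s$, and lengthen its $\alpha$th member to a node
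$e(s\we\alpha)\in T'_s$ containing $\alpha$.
Put $T_{s\we\alpha}=T'_s\res e(s\we\alpha)$.

Let $U=T_e$, so that $U\res e(s)\subseteq T'_s$ for all $s$.
If $y\in[U]$ and $\alpha\in\ran y$, then $y$ extends some $e(s)$ containing $\alpha$.
Hence $D_\alpha$ seals $U$.
If $R_\alpha\subseteq U$, apply this observation to a branch $y$ of $R_\alpha$ containing
$\alpha$. We get $R_\alpha\res e(s)\subseteq T'_s$ with $\alpha\in\ran e(s)$ and
$e(s)\in R_\alpha$, contrary to the choice of $m$.
\end{proof}

\section{Readings and two dichotomies}\label{read}

\begin{definition}
A \emph{reading} on a rich tree $T$ is a monotone map $f$ of some length $\mu$ such that,
for each $i<\mu$, the set $\{s:i\in\dom f(s)\}$ secures $T$.
\end{definition}

Thus $f[y]$ is defined on all of $\mu$ whenever $y$ is an onto branch of $T$.
We regard $f$ as a reading on each rich subtree of $T$ as well.

\begin{lemma}\label{dich}
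Let $f$ be a reading on a rich tree $T$.
\begin{enumerate}
\item[\rm(a)] There is a rich $U\subseteq T$ such that either $f$ has fewer than $\kappa$
values on $U$, or $U=T_e$ for a scheme $e$ such that, for each $s$, the functions
$f(e(s\we\alpha))$, $\alpha<\kappa$, are pairwise incompatible.
\item[\rm(b)] Suppose that $f$ has length $\omega$ and values in $\kappa$.
There is a rich $U\subseteq T$ such that either some $\alpha<\kappa$ is not a value of
$f$ on $U$, or $U=T_e$ for matched schemes $e,e'$ with $e'(s)\subseteq f(e(s))$ for all $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If no restriction of $T$ satisfies the first alternative, build $e$ recursively from
the fans of Lemma~\ref{fan}, lengthening the $\alpha$th member to contain $\alpha$.

(b) Assume again that no restriction satisfies the first alternative.
Let $g(t)=f(t)\res m$, where $m\le|t|$ is largest with $m\subseteq\dom f(t)$.
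Then $g$ is monotone, each $g(t)$ is a string, and every $\alpha<\kappa$ is a value of
$g$ above every node.
We define $e$ recursively, and put $e'(s)=g(e(s))$.
Given $e(s)$, Lemma~\ref{fan} provides a fan $\ang{u_\alpha}$ over it such that
$\ang{g(u_\alpha)}$ is a fan over $e'(s)$.
Lengthen $u_\alpha$ to $e(s\we\alpha)\in T$ so that the ranges of both $e(s\we\alpha)$ and
$g(e(s\we\alpha))$ include $\{\alpha\}\cup\ran e(s)\cup\ran e'(s)$.
\end{proof}

\section{The layers}\label{con}

An \emph{address} is a binary sequence $p\in L$ of length $|p|<\lambda$.
Order the addresses first by the least limit $\nu$ with $p\in L_\nu$, then by length, and
then by $<_L$. Each address has at most $\kappa$ predecessors, and these include its proper
initial segments.

To each $p$ we attach a tree forcing $P_p$ of size $\kappa$, the \emph{layer} of $p$.
Let $P_{<p}$ consist of the cones $\kappa^{<\omega}\res t$ and the members of the layers
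$P_q$, $q\subsetneq p$.

\begin{definition}\label{step}
A \emph{step} is a triple $\xi=\ang{p,T,z}$, where $p$ is an address, $T\in P_{<p}$, and
$z\in L_{\kappa+|p|}$. Steps are taken in the order of their addresses, and in the order
$<_L$ within one address. At step $\xi$ we define three objects.
\begin{enumerate}
\item[(A)] $M_\xi$ is the least level in which every set has size $\le\kappa$ and which
contains $\kappa$, $\xi$, and the sequence of all triples $\ang{\eta,M_\eta,U_\eta}$ for
earlier steps $\eta$.
\item[(B)] $U^*_\xi$ is the $<_L$-least rich subtree of $T$ which is sealed by every
predense subset of $P_{<p}$ in $M_\xi$, and which includes no rich tree belonging to
$M_\xi$. It exists by Lemma~\ref{fus}.
\item[(C)] $U_\xi$ is a rich subtree of $U^*_\xi$, depending on $z$.
\begin{itemize}
\item If $z=\ang{0,f}$ or $z=\ang{1,f}$, where $f$ is a reading on a tree including $T$ to
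which Lemma~\ref{dich}(a), respectively (b), applies, then $U_\xi$ is as in that clause.
We take the $<_L$-least tuple consisting of such a tree and its witnesses.
\item If $n\ge3$ and $z=\ang{2,\varphi,w}$, where the $\Sigma_{n-2}$ formula $\varphi$ with
the parameter $w$ defines a set $W$ over $L_\lambda$, then $U_\xi$ is the $<_L$-least rich
subtree of $U^*_\xi$ in $W$, provided there is one.
\item In all other cases $U_\xi=U^*_\xi$.
\end{itemize}
\end{enumerate}
The layer $P_p$ consists of all restrictions of the trees $U_\xi$ with $\xi$ of address $p$.
A sequence $y$ \emph{passes through} $P_p$ if $y\in[U_\xi]$ for some such $\xi$.
\end{definition}

The two properties in (B) are inherited by $U_\xi$.
Note that $P_{<p}\in M_\xi$ and $L_{|p|}\subseteq M_\xi$.

\begin{lemma}\label{def}
{\rm(a)} The map $p\mapsto P_p$ is $\Sigma_{n-1}$ over $L_\lambda$ in the parameter
$\kappa$, by a formula independent of $\kappa$.

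{\rm(b)} Let $n=2$, and let $\delta=\kappa^+$ in a level $L_\beta$. Then the construction
performed in $L_\beta$ gives the true layers $P_p$ for all addresses $p\in L_\delta$.
\end{lemma}
\begin{proof}
The notions of Sections~\ref{rich}--\ref{read} used in Definition~\ref{step} are expressed
by bounded quantifiers and wellfoundedness of trees. So they are absolute for levels and
$\Delta_1$ over $L_\lambda$, and the same holds for $<_L$-least choices of witnesses.
The one other ingredient is the second item in (C), which is a Boolean combination of
$\Sigma_{n-2}$ conditions.
Since $L_\lambda\models\ZFm$, the recursion theorem gives (a).

For (b), the addresses in $L_\delta$ form an initial segment of the order of addresses.
Lemmas~\ref{fus} and~\ref{dich} do not use Power Set, so they hold in $L_\beta$.
Therefore $L_\beta$ can perform each step, and by absoluteness it makes the true choices.
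\end{proof}

The next lemma is the reason for the thinness requirement in (B).

\begin{lemma}[independence]\label{ind}
Let $\xi\ne\eta$ be steps with addresses $p,q$, and let $h$ be the link of $e,e'$.
Suppose that $e$, $e'$, and all members of $P_{<p}\cup P_{<q}$ belong to
$M_\xi\cap M_\eta$. Then no outer model contains an onto branch
$y\in[U_\xi]\cap[T_e]$ with $h(y)\in[U_\eta]$.
\end{lemma}
\begin{proof}
Interchanging $e$ and $e'$ if necessary, assume that $\xi$ precedes $\eta$.
Then the tree $N=(U_\xi)^h$ belongs to $M_\eta$.
No $T\in P_{<q}$ is included in $N$. Otherwise $T^{h^{-1}}$ would be a rich subtree of
$U_\xi$ belonging to $M_\xi$, contrary to (B).
Hence the set
\[
D=\{T\res t:T\in P_{<q},\ t\in T\setminus N\}
\]
is dense in $P_{<q}$. It belongs to $M_\eta$, so it seals $U_\eta$.
Thus no onto branch of $U_\eta$ lies in $[N]$.
But $h(y)$ is onto and lies in $[N]$, by Lemma~\ref{link}(a).
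\end{proof}

\begin{corollary}\label{dec}
No onto branch passes through both $P_{p\we0}$ and $P_{p\we1}$.
\end{corollary}
\begin{proof}
We have $P_{<p\we0}=P_{<p\we1}$. Apply the lemma with $e=e'$ the identity.
\end{proof}

\section{The forcing and the model}\label{mod}

A \emph{path} is a function $A:\lambda\to2$, in $L$ or in an outer model, such that every
$\kappa$-sequence of ordinals in $L[A]$ is constructible.
Then, in $L[A]$, we have $\lambda=\kappa^+$, and $L_\lambda$ consists of all sets
hereditarily of size $\le\kappa$.
For $n\ge3$ we shall use the constant path $A=0$. The path for $n=2$ is produced in
Section~\ref{sound}.

\textbf{Fix a path $A$, and argue in $L[A]$.} Put
\[
\dP=\bigcup_{\gamma<\lambda}P_{<A\res\gamma}.
\]
Let $M_p$ be the model of the first step with address $p$.

\begin{lemma}\label{cc}
{\rm(a)} If $p=A\res\gamma$ and $D\in M_p$ is predense in $P_{<p}$, then $D$ is predense
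in $\dP$.
{\rm(b)} Each layer $P_{A\res\gamma}$ is predense in $\dP$.
{\rm(c)} $\dP$ has the $\lambda$-chain condition.
\end{lemma}
\begin{proof}
(a) We show by induction on $\gamma'\ge\gamma$ that $D$ is predense in $P_{<A\res\gamma'}$.
Limit stages are trivial. If $D$ is predense in $P_{<A\res\gamma'}$, then by (B) it seals
every member of $P_{A\res\gamma'}$. So each such member has a restriction included in a
member of $D$.

(b) The layer $P_p$, $p=A\res\gamma$, is dense in $P_{<p}\cup P_p$ and belongs to
$M_{A\res(\gamma+1)}$. Apply (a).

(c) Let $X\subseteq\dP$ be a maximal antichain and $\Theta$ a large regular cardinal.
Take $N\prec L_\Theta[A]$ of size $\kappa$, including $\kappa+1$ and containing $A$, $X$
and the sequence of layers. Let $\gamma=N\cap\lambda$ and $p=A\res\gamma$.
Then $\dP\cap N=P_{<p}$, and $X\cap N$ is predense in $P_{<p}$.
The transitive collapse of $N$ is some $L_\beta[p]$. It contains $X\cap N$, and $\gamma$ is
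a cardinal in it. As $\gamma$ has size $\kappa$ in $M_p$, the height of $M_p$ exceeds
$\beta$. Therefore $X\cap N\in L_\beta[p]\subseteq M_p$.
By (a), $X\cap N$ is predense in $\dP$, so $X=X\cap N$.
\end{proof}

\textbf{Let $G\subseteq\dP$ be generic over $L[A]$}, and let
$x=\bigcup\{t:\kappa^{<\omega}\res t\in G\}$.
By richness, $x$ maps $\omega$ onto $\kappa$.
If $S,T\in\dP$ and $S\not\subseteq T$, then $S$ has a restriction $S\res t$ with
$t\notin T$. It follows that $G=\{T\in\dP:x\in[T]\}$.

Say that $y$ \emph{follows} $B:\lambda\to2$ if, for all $\gamma<\lambda$, the sequence
$B\res\gamma$ is an address and $y$ passes through its layer.
By Lemma~\ref{cc}(b), $x$ follows $A$. Induction on length and Corollary~\ref{dec} now give,
for each address $p$,
\begin{equation}\label{decode}
p\subseteq A\iff x\text{ passes through }P_q\text{ for all }q\subseteq p .
\end{equation}
Hence $L[A][G]=L[x]$, and $\omega_1^{L[x]}=\lambda$ by Lemma~\ref{cc}(c). Let
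\[
a=\{2^i3^j:x(i)<x(j)\}.
\]
This real codes a prewellordering of $\omega$ whose rank function is $x$.
So $L[a]=L[x]$, and Theorem~\ref{main}(i) holds.

For any $T\in\dP$ and $z\in L_\lambda$, the triple $\ang{A\res\gamma,T,z}$ is a step for
all large enough $\gamma$. So genericity yields the following.

\begin{lemma}\label{req}
If $f\in L_\lambda$ is a reading on a tree in $G$, then $G$ contains a tree as in
Lemma~\ref{dich}(a), and also one as in Lemma~\ref{dich}(b) when that clause applies.
If $n\ge3$ and $W$ is $\Sigma_{n-2}$ over $L_\lambda$ with parameters, then some $T\in G$
either belongs to $W$ or has no rich subtree in $W$.\qed
\end{lemma}

\begin{lemma}\label{names}
Let $b\in L[x]$ and $b:\mu\to\nu$, where $\omega\le\mu<\kappa$ and $\nu\le\lambda$.
Then $b=f[x]$ for a reading $f\in L_\lambda$ on a tree in $G$, with values in $\nu$.
\end{lemma}
\begin{proof}
Let $\dot b$ be a name for $b$, forced to map $\mu$ to $\nu$.
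For $i<\mu$, let $X_i$ be a maximal antichain of conditions deciding $\dot b(i)$.
By the chain condition, the sequence of these antichains, together with the decided values,
belongs to $L_\lambda$.
A closure argument gives $\gamma<\lambda$ such that this sequence belongs to $L_\gamma$ and
each $X_i$ is a predense subset of $P_{<A\res\gamma}$.
Take $U\in G\cap P_{A\res\gamma}$. Every $X_i$ seals $U$.
For $s\in U$, put $f(s)(i)=\zeta$ if $U\res s$ is included in a member of $X_i$ forcing
$\dot b(i)=\zeta$.
Then $f$ is a reading and $f[x]\subseteq b$. Since $x$ is onto, $f[x]=b$.
\end{proof}

\begin{corollary}\label{min}
Theorem~\ref{main}{\rm(ii)} holds in $L[x]$.
\end{corollary}
\begin{proof}
Let $b:\mu\to\Ord$, where we may assume $\omega\le\mu<\kappa$.
By the chain condition, $\ran b$ is covered by a set of size $\kappa$ in $L[A]$, and that
set is constructible. So we may assume that $b:\mu\to\kappa$.
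Write $b=f[x]$ by Lemma~\ref{names}, and take $U\in G$ as in Lemma~\ref{dich}(a).
In the first alternative, the values of $f$ on $U$ form the required covering set.
In the second, $x=\hat e(u)$ for some $u$, and $u(m)$ is the unique $\alpha$ with
$f(e((u\res m)\we\alpha))\subseteq b$. Hence $x\in L[b]$.
\end{proof}

\section{Uniqueness of the generic branch}\label{uniq}

\begin{theorem}\label{un}
In $L[x]$, if $y$ maps $\omega$ onto $\kappa$ and follows some $B:\lambda\to2$, then $y=x$.
\end{theorem}
\begin{proof}
Suppose that $y\ne x$. Write $y=f[x]$ by Lemma~\ref{names}, and take a tree in $G$ as in
Lemma~\ref{dich}(b). Since $y$ is onto, the second alternative holds.
So $T_e\in G$ and $y=h(x)$ for the link $h$ of some matched $e,e'\in L_\lambda$.
Choose an initial segment $t$ of $x$ with $t\not\subseteq y$, and let $T=T_e\res t\in G$.
Then $y\notin[T]$.

In $L[x]$, the set of $\gamma<\lambda$ such that
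\[
\{e,e'\}\cup P_{<A\res\gamma}\cup P_{<B\res\gamma}\subseteq L_\gamma
\]
contains a club. By the chain condition it contains a club $C\in L[A]$.
The trees $U_\xi\subseteq T$, where $\xi$ has an address $A\res\gamma$ with $\gamma\in C$,
are dense below $T$ in $\dP$. So one of them belongs to $G$, and $x\in[U_\xi]$.
As $y$ follows $B$, we have $y\in[U_\eta]$ for a step $\eta$ with address $B\res\gamma$,
for the same $\gamma$. Here $\eta\ne\xi$, because $y\notin[T]$.
Since $L_\gamma\subseteq M_\xi\cap M_\eta$, this contradicts Lemma~\ref{ind}.
\end{proof}

If $\{x\}$ is $\Pi_{n-1}$ over $\HC$ without parameters, then $\{a\}$ is $\Pi^1_n$.
Indeed, $a$ is the only real coding a prewellordering whose rank function belongs to
$\{x\}$. This reduction is used in both cases $n\ge3$ and $n=2$.

\begin{corollary}\label{three}
If $n\ge3$ and $A=0$, then Theorem~\ref{main}{\rm(iii)} holds in $L[x]$.
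\end{corollary}
\begin{proof}
The constructible part of $\HC^{L[x]}$ is $L_\lambda$.
In this $\HC$, $\kappa$ is the only ordinal $\mu$ such that $\mu$ is an $L$-cardinal and
every ordinal has $L$-cardinality at most $\mu$. This is a $\Pi_2$ condition.
By Theorem~\ref{un}, $x$ is the only function $y$ on $\omega$ such that $\mu=\ran y$
satisfies this condition and $y$ passes through all the layers $P_{0\res\gamma}$
constructed from $\mu$. The last clause is $\Pi_{n-1}$ by Lemma~\ref{def}(a).
\end{proof}

\begin{remark}\label{easy}
If $\kappa=\theta_\rho$ for some $\rho$, then $\{\kappa\}$ is $\Pi_1$ over $\HC^{L[x]}$.
So the same proof works for $n=2$ with $A=0$, and no cardinal above $\kappa$ is collapsed.
This covers, for instance, $\omega_2^L$ and $\omega_\omega^L$.
\end{remark}

\section{Sound sequences}\label{sound}

\textbf{In this section and the next, $n=2$ and $\kappa<\sigma$. We argue in $L$.}
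Fix $\rho$ such that $\theta=\theta_\rho>\lambda$.

\begin{definition}
A \emph{test pair} is a pair $\ang{\delta,\beta}$, with $\kappa<\delta<\beta<\lambda$, such
that $L_\beta$ is a level in which $\delta=\kappa^+$ and $\theta_\rho$ exists.
Write $\theta(\beta)$ for $\theta_\rho$ as computed in $L_\beta$.

An address is \emph{$\delta$-critical} if it is not in $L_\delta$ but all its proper
initial segments are.
An address $p$ is \emph{sound} if, for every test pair $\ang{\delta,\beta}$ and every
$\delta$-critical $q\subseteq p$,
\[
L_\beta[q]\models\ZFm\quad\Longrightarrow\quad
|q|=\delta\ \text{ and }\ L_\beta[q]\models\operatorname{card}\theta(\beta)\le\delta .
\]
\end{definition}

The length of a $\delta$-critical address is a limit ordinal $\le\delta$.
Let $\pi(i,j)$ be G\"odel's pairing function.

\begin{definition}
The forcing $\dR$ consists of pairs $\ang{p,c}$ such that $p$ is a sound address whose
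length $\gamma$ is $0$ or a limit, $c:\gamma\to\theta$, and, whenever $\pi(i,j)<\gamma$,
\[
p(2\cdot\pi(i,j))=1\iff c(i)<c(j).
\]
The order is extension in both coordinates.
\end{definition}

\begin{lemma}\label{ext}
Let $\ang{p,c}\in\dR$ have length $\gamma$, and let $c':\gamma'\to\theta$ extend $c$, where
$\gamma'$ is a limit and $\gamma+\kappa\le\gamma'<\lambda$.
Then $\ang{p',c'}\in\dR$ for some $p'\supseteq p$.
\end{lemma}
\begin{proof}
Extend $p$ to $p''$ of length $\gamma'$, with the even bits dictated by $c'$ and the new
odd bits equal to $0$.
The Skolem hull of $\kappa\cup\{\kappa,p''\}$ in $L_\lambda$ is transitive, so it is some
$L_\nu$. Every level of height greater than $\nu$ sees that $\nu$ has size $\kappa$.
Hence it contains the $<_L$-least $w\in2^\kappa$ coding a wellordering of type $\nu$.
Obtain $p'$ from $p''$ by setting $p'(\gamma+2\cdot\zeta+1)=w(\zeta)$ for $\zeta<\kappa$.

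We check that $p'$ is sound. Let $\ang{\delta,\beta}$ be a test pair, and let
$q\subseteq p'$ be $\delta$-critical with $L_\beta[q]\models\ZFm$.
It suffices to show that $q\subseteq p$.
Otherwise $p\in L_\delta$. All binary sequences of length less than $\kappa$ belong to
$L_\kappa$, so $p'\res(\gamma+\zeta)\in L_\delta$ for all $\zeta<\kappa$.
Thus $|q|\ge\gamma+\kappa$, so $w\in L_\beta[q]$, and therefore $\nu<\beta$.
But then $w,p''\in L_\beta$ and $\gamma'<\nu<\delta$.
Hence $p'\in L_\delta$, and so $q\in L_\delta$, a contradiction.
\end{proof}

\begin{lemma}\label{dist}
$\dR$ adds no new $\kappa$-sequences of ordinals.
\end{lemma}
\begin{proof}
Let $r_0\in\dR$, and let $D_j$, $j<\kappa$, be open dense sets.
Put $z=\ang{\dR,\ang{D_j}_{j<\kappa},r_0,\kappa,\lambda,\theta}$.
By recursion on $j\le\kappa$ we define sets $N_j\subseteq H_j$ and conditions
$r_j=\ang{p_j,c_j}$, writing $\delta_j=N_j\cap\lambda$.
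\begin{itemize}
\item $H_0$ is the least level containing $z$, and $N_0=\varnothing$.
\item $H_{j+1}$ is the least level containing $H_j$ as an element.
\item $N_{j+1}$ is the Skolem hull of $\kappa\cup N_j\cup\{z,N_j,r_j\}$ in $H_{j+1}$.
\item $r_{j+1}$ is the $<_L$-least extension of $r_j$ in $D_j$ with
$|p_{j+1}|\ge\delta_j$ and $N_j\cap\theta\subseteq\ran c_{j+1}$.
It exists by Lemma~\ref{ext}.
\item At limits we take unions.
\end{itemize}
The recursion up to $j$ is absolute for levels containing $H_j$.
So $N_j,r_j\in H_{j+1}$, as the third item requires.
Each $N_j$ has size at most $\kappa$, the ordinals $\delta_j<\lambda$ increase strictly,
and $r_{j+1}\in N_{j+1}$.
It remains to show that at a limit $i\le\kappa$ the address $q=p_i$ is sound.
Then $r_\kappa$ is a condition in all the sets $D_j$.

By construction $|q|=\delta_i$ and $\ran c_i=N_i\cap\theta$.
Since $N_{j+1}\prec H_{j+1}$ for all $j<i$, we have $N_i\prec_{\Sigma_1}H_i$.
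So $N_i$ collapses to some $L_{\beta^*}$.
The collapse sends $\lambda$ to $\delta_i$, sends $\theta$ to
$\bar\theta=\operatorname{otp}(\ran c_i)$, and fixes each $p_j$, $j<i$.
Both $\delta_i$ and $\bar\theta$ are cardinals in $L_{\beta^*}$, and
$L_{\bar\theta}\models\rho$.
By the absoluteness of the recursion, $\ang{p_j:j<i}$ is $\Sigma_1$ over $H_i$ in the
parameter $z$. Hence the same sequence is definable over $L_{\beta^*}$.

Now let $\ang{\delta,\beta}$ be a test pair. The addresses $p_j$, $j<i$, are sound, so we
need only consider the case where $q$ itself is $\delta$-critical and
$L_\beta[q]\models\ZFm$. In this case $\delta_i\le\delta$.

Suppose that $\beta>\beta^*$. Then $\ang{p_j:j<i}\in L_\beta$.
So $q\in L_\beta$, and $\delta_i$ is singular in $L_\beta$ because $i\le\kappa<\delta_i$.
Hence $\delta_i<\delta$ and $q\in L_\delta$, which is impossible.

Thus $\beta\le\beta^*$. Then $\delta_i$ is a cardinal of $L_\beta$ above $\kappa$, so
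$\delta_i=\delta$.
The even bits of $q$ code a prewellordering of $\delta$ of length $\bar\theta$.
Its rank function belongs to $L_\beta[q]$. Hence $\bar\theta<\beta$, and
$\operatorname{card}\bar\theta\le\delta$ in $L_\beta[q]$.
Finally, $\bar\theta$ is an uncountable cardinal of $L_\beta$ satisfying
$L_{\bar\theta}\models\rho$, so $\theta(\beta)\le\bar\theta$.
\end{proof}

By Lemmas~\ref{ext} and~\ref{dist}, the first coordinates of an $\dR$-generic filter form
a path $A$ whose proper initial segments are all sound.
The second coordinates form a map of $\lambda$ onto $\theta$, which is the rank function
of the prewellordering coded by $A$. So $L[A]$ is the whole $\dR$-generic extension.

\section{The $\Pi^1_2$ singleton}\label{two}

Let $x$ be $\dP$-generic over $L[A]$, for the path $A$ just obtained.
Then $L[x]$ is a set-generic extension of $L$, and Sections~\ref{mod} and~\ref{uniq} apply.

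Consider the following statements about a function $y$ from $\omega$ onto an ordinal $\mu$.
\begin{enumerate}
\item[$\Psi_0(y)$:] In $L$, $\theta_\rho$ exists and there is a cardinal above $\mu$.
\item[$\Psi_1(y)$:] $\mu$ is an uncountable $L$-cardinal and, with $\delta=(\mu^+)^L$,
we have $\operatorname{card}\theta_\rho\le\delta$, and $y$ follows some $B:\delta\to2$ with
respect to the layers constructed in $L$ from $\mu$.
\item[$\Phi(y)$:] For each countable $\beta>\mu$, if $L_\beta[y]\models\ZFm+\Psi_0(y)$ then
$L_\beta[y]\models\Psi_1(y)$.
\end{enumerate}
The statement $\Phi$ is $\Pi_1$ over $\HC$ without parameters.
So the next lemma proves Theorem~\ref{main}(iii) for $n=2$.

\begin{lemma}\label{pi1}
In $L[x]$, $\Phi(y)$ holds if and only if $y=x$.
\end{lemma}
\begin{proof}
Suppose that $\kappa<\beta<\lambda$ and $L_\beta[x]\models\ZFm+\Psi_0(x)$.
Let $\delta=(\kappa^+)^{L_\beta}$. Then $\ang{\delta,\beta}$ is a test pair.
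Since $A\res\delta\notin L_\delta$, there is a $\delta$-critical $q\subseteq A$.
By Lemma~\ref{def}(b) and \eqref{decode}, the set of initial segments of $A$ lying in
$L_\delta$ belongs to $L_\beta[x]$. Its union is $q$.
So $L_\beta[q]$ is an inner model of $L_\beta[x]$, and satisfies $\ZFm$.
By soundness, $|q|=\delta$ and $\operatorname{card}\theta(\beta)\le\delta$ in $L_\beta[x]$.
Thus $B=q$ witnesses $\Psi_1(x)$ in $L_\beta[x]$. This proves $\Phi(x)$.

Conversely, assume $\Phi(y)$. The ordinal $\mu=\ran y$ is countable, so $\mu<\lambda$.
Let $\Theta>\theta$ be regular in $L[x]$. Then $L_\Theta[y]\models\ZFm+\Psi_0(y)$.
Collapsing a countable elementary submodel which contains $y$, we see from $\Phi(y)$ that
$L_\Theta[y]\models\Psi_1(y)$.
So $\mu$ is an $L$-cardinal, and $\theta$ has cardinality at most $(\mu^+)^L$.
But $\theta>\lambda$ is uncountable in $L[x]$, so $(\mu^+)^L\ge\lambda$.
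Therefore $\mu=\kappa$, and $y$ follows some $B:\lambda\to2$.
By Theorem~\ref{un}, $y=x$.
\end{proof}

\section{The bound $\sigma$}\label{obst}

\begin{proof}[Proof of Theorem~\ref{bound}]
This is a reflection argument of a familiar kind.
Let the $\Pi^1_2$ formula $\varphi$ define $\{a\}$ in $L[a]$.
Every set forcing is absorbed by $\Col(\omega,\mu)$ for large $\mu$.
By Shoenfield absoluteness and the homogeneity of the collapse, some $\Col(\omega,\mu)$
forces $\exists y\,\varphi(y)$ over $L$. Let $\mu$ be the least such infinite $L$-cardinal.

Whether $\Col(\omega,\nu)$ forces this sentence is decided in $L_{(\nu^+)^L}$.
Let $\rho$ say that there is an infinite cardinal $\nu$, whose successor exists, for which
it does. Then $(\mu^+)^L<\theta_\rho\le\sigma$.

Suppose that $\omega_1^{L[a]}>(\mu^+)^L$.
Then $L[a]$ contains a filter $g$ which is $\Col(\omega,\mu)$-generic over $L$.
Some real in $L[g]$ satisfies $\varphi$, and by Shoenfield absoluteness that real is $a$.
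Hence $\omega_1^{L[a]}\le\omega_1^{L[g]}=(\mu^+)^L$, a contradiction.
So $\omega_1^{L[a]}\le(\mu^+)^L<\sigma$.
\end{proof}

\section{An auxiliary relation}\label{aux}

\textbf{From now on $n\ge3$ and $A=0$}, so that $G$ is $\dP$-generic over $L$.
All readings in this section and the next have length $\omega$ and belong to $L_\lambda$.

We use a language with variables over $\lambda^\omega$.
A \emph{matrix} is a formula $\forall m\,R(y_1\res m,\dots,y_r\res m)$, where $R$ is a
relation which is $\Delta_1$ over $L_\lambda$ with parameters.
The $\Sigma^*_1$ formulas are those of the form $\exists y\,\psi$ with $\psi$ a matrix.
The $\Pi^*_k$ formulas are the negations of $\Sigma^*_k$ formulas, and the $\Sigma^*_{k+1}$
formulas are those of the form $\exists y\,\psi$ with $\psi\in\Pi^*_k$.

\begin{lemma}\label{sho}
For $k\ge1$, every $\Sigma^1_{k+1}$ formula with constructible real parameters is
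equivalent in $L[x]$ to a $\Sigma^*_k$ formula. The translation is carried out in $L$.
\end{lemma}
\begin{proof}
A $\Sigma^1_2$ formula says that, for some real $u$, a tree on $\omega$ computed from $u$
and the free variables has a rank function into $\omega_1=\lambda$.
List $u$ and the ranks in a single $y\in\lambda^\omega$.
Each instance of the condition on ranks involves only finite initial segments of $y$ and of
the free variables. So we get a $\Sigma^*_1$ formula.
The remaining real quantifiers become quantifiers over $\lambda^\omega$, on reading each
infinite term as $0$.
\end{proof}

\begin{definition}[in $L$]
Let $T$ be any rich tree, and let $\vec f=f_1,\dots,f_r$ be readings on $T$.
\begin{itemize}
\item $T\fo\forall m\,R(\vec f\res m)$ iff $R(f_1(s)\res m,\dots,f_r(s)\res m)$ holds
whenever $s\in T$ and all $f_j(s)$ are defined on $m$.
\item $T\fo\exists y\,\psi(y,\vec f)$ iff $T\fo\psi(g,\vec f)$ for some reading $g$ on $T$.
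\item $T\fo\neg\psi(\vec f)$ iff no rich $S\subseteq T$ satisfies $S\fo\psi(\vec f)$.
\end{itemize}
\end{definition}

By induction, $\fo$ passes from a tree to its rich subtrees.
For a fixed matrix the relation is $\Delta_1$ over $L_\lambda$.
Hence it is $\Sigma_k$ for a fixed $\Sigma^*_k$ formula, and $\Pi_k$ for a fixed
$\Pi^*_k$ formula.

Let $h$ be the link of $e,e'$, and let $f$ be a reading on a rich $S\subseteq T_e$.
For $t\in S^h$ put $f^h(t)=f(e(s))$, where $s$ is longest with $e'(s)\subseteq t$.
If there is no such $s$, put $f^h(t)=\varnothing$.
Then $f^h[h(y)]=f[y]$ for all $y\in[S]$, in outer models too.
Since $h$ preserves ranges, $f^h$ is a reading on $S^h$.

\begin{lemma}[invariance]\label{inv}
Let $S\subseteq T_e$ be rich. Suppose that readings $\vec f$ on $S$ and $\vec f'$ on $S^h$
satisfy $f'_j[h(y)]=f_j[y]$ for all $j$ and all $y\in[S]$.
Then $S\fo\varphi(\vec f)$ iff $S^h\fo\varphi(\vec f')$.
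\end{lemma}
\begin{proof}
Use induction on $\varphi$. For a matrix, $\fo$ depends only on the set of tuples
$\ang{f_1[y],\dots,f_r[y]}$, $y\in[S]$.
For $\exists$, transfer the witnessing reading by $h$ or by $h^{-1}$.
For $\neg$, use Lemma~\ref{link}(b).
\end{proof}

\begin{theorem}\label{truth}
Let $\varphi$ be a matrix, or $\Sigma^*_k$ with $k\le n-1$, or $\Pi^*_k$ with $k\le n-2$.
Let $\vec f$ be readings on $T_0\in G$.
Then $\varphi(f_1[x],\dots,f_r[x])$ holds in $L[x]$ iff $T\fo\varphi(\vec f)$ for some
$T\in G$ with $T\subseteq T_0$.
\end{theorem}
\begin{proof}
Let $\varphi$ be a matrix. The implication from right to left is immediate.
Conversely, take $T\in G$, $T\subseteq T_0$, which $\dP$-forces the statement.
If some $s\in T$ violated the definition of $\fo$, then $T\res s\in\dP$ would force
the negation. So $T\fo\varphi(\vec f)$.

The step for $\exists$ follows from the induction hypothesis, because by
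Lemma~\ref{names} the elements of $\lambda^\omega$ in $L[x]$ are exactly the sequences
$g[x]$, for readings $g$ on trees in $G$.

Let $\varphi$ be $\neg\psi$, where $\psi$ is $\Sigma^*_k$ and $k\le n-2$.
The set of rich $S\subseteq T_0$ with $S\fo\psi(\vec f)$ is $\Sigma_{n-2}$ over $L_\lambda$.
By Lemma~\ref{req}, some $T\in G$, $T\subseteq T_0$, satisfies either $T\fo\psi(\vec f)$ or
$T\fo\neg\psi(\vec f)$. The two cases cannot both occur in $G$, since any two members of
$G$ have a common rich subtree. Apply the induction hypothesis to $\psi$.
\end{proof}

\section{The final argument}\label{fin}

\begin{proof}[Proof of Theorem~\ref{main}]
Clauses (i) and (ii) were proved in Section~\ref{mod}, and (iii) in
Corollary~\ref{three} and Lemma~\ref{pi1}.
For $n\ge3$, the cardinals above $\kappa$ are preserved by Lemma~\ref{cc}(c).
For $n=2$, clause (iv) is Shoenfield's theorem. Clause (v) then follows from the
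Mansfield--Solovay theorem: a $\Sigma^1_2$ set with constructible parameters which contains
a nonconstructible real has a perfect subset. So let $n\ge3$.

\smallskip
(iv) Let $X\subseteq\omega$ be $\Sigma^1_n$ in $L[x]$.
By Lemma~\ref{sho} there is a constructible sequence of $\Sigma^*_{n-1}$ sentences
$\varphi_j$ with $X=\{j:L[x]\models\varphi_j\}$. We claim that
\[
X=\{j:T\fo\varphi_j\text{ for some rich tree }T\},
\]
which shows that $X\in L$. The inclusion $\subseteq$ holds by Theorem~\ref{truth}.
Conversely, suppose that $T\fo\varphi_j$.
Let $W$ be the set of all trees $T_{e'}$ such that $e,e'$ are matched for some scheme $e$
with $T_e\subseteq T$.
This set is $\Sigma_1$ over $L_\lambda$, and by Lemma~\ref{link}(c) every rich tree has a
subtree in $W$. So by Lemma~\ref{req} some such $T_{e'}$ belongs to $G$.
We have $T_e\fo\varphi_j$, hence $T_{e'}\fo\varphi_j$ by Lemma~\ref{inv}.
Thus $j\in X$ by Theorem~\ref{truth}.

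\smallskip
(v) Suppose that $Y=\{y_k:k<\omega\}\subseteq\omega^\omega$ is defined in $L[x]$ by a
$\Sigma^*_{n-1}$ formula $\varphi(y)$, and that $y_0\notin L$.
By Lemma~\ref{names} and Theorem~\ref{truth}, there are $T\in G$ and integer-valued
readings $f,g$ on $T$ such that
\[
f[x]=y_0,\qquad g[x](2^k3^i)=y_k(i)\ \text{ for all }k,i,\qquad T\fo\varphi(f).
\]
We may assume that $T$ forces $f[\dot x]\notin L$.
Then every node of $T$ has two extensions at which $f$ takes incompatible values.

Let $W$ be the set of all trees $T_{e'}$, where $e,e'$ are matched schemes with values in
$T$ which satisfy the following condition:
\begin{itemize}
\item[$(*)$] if $|s|=k+1$, then for some $i$ the numbers $f(e(s))(i)$ and
$g(e'(s))(2^k3^i)$ are defined and different.
\end{itemize}
Every rich $T'\subseteq T$ has a subtree in $W$.
To see this, follow the proof of Lemma~\ref{link}(c) for $T$ and $T'$, but lengthen each
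new pair of nodes $u\in T$, $u'\in T'$ further as follows.
Find two extensions of $u$ at which $f$ differs at some coordinate $i$.
Extend $u'$ in $T'$ until $g$ is defined at $2^k3^i$.
Then keep an extension of $u$, among the two, which disagrees with this value.

Since $W$ is $\Sigma_1$ over $L_\lambda$, Lemma~\ref{req} gives such a pair $e,e'$ with
$T_{e'}\in G$. Let $h$ be its link.
By Lemma~\ref{inv}, $T_{e'}\fo\varphi(f^h)$. So the real $f^h[x]$ belongs to $Y$, by
Theorem~\ref{truth}.
But if $x=\hat e'(u)$ then $f^h[x]=f[\hat e(u)]$, and by $(*)$ this real differs from
every $y_k$. This contradiction proves (v).
\end{proof}

\section{Two problems}

Theorem~\ref{bound} concerns set forcing only. Can class forcing give clauses (i)--(v)
of Theorem~\ref{main} for $n=2$ and $\kappa\ge\sigma$?

For $n=2$ and an arbitrary $\kappa<\sigma$, our model collapses a cardinal
$\theta>(\kappa^+)^L$, although Remark~\ref{easy} avoids this when $\kappa=\theta_\rho$.
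Can all cardinals above $\kappa$ be preserved for every $\kappa<\sigma$?

\end{document}
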